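\documentclass{article}
\usepackage{amsmath,amssymb}

\newcommand{\bR}{\mathbf{R}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bH}{\mathbf{H}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Definition}[Theorem]{Definition}

\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}

\begin{document}
\title{Real zeros of polynomials computed with few additions
\footnotetext{2020 {\it Mathematics Subject Classification:\/} Primary 68Q17; Secondary 12D10, 14P05.
Key words and phrases: additive complexity, real zeros, Chebyshev polynomial, fewnomial, tropical curve.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
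\maketitle

\begin{abstract}
Let $\rho(k)$ be the largest number of distinct real zeros of a nonzero real polynomial which can be computed with $k$ additions or subtractions and any number of multiplications. Chebyshev polynomials give $\rho(k)\geq 3^k$, a bound that goes back to Borodin and Cook. We prove that they are not extremal, even up to a constant factor: $\rho(k)>\frac89\,10^{k/2}$. We also determine the first value which exceeds $3^k$, namely $\rho(3)=29$. In the opposite direction we show that $3^k$ is the exact bound when the constants of the computation have generic orders of magnitude.
\end{abstract}

\section{Introduction}
\label{intro}
In \cite{BC} Borodin and Cook proved that the number of distinct real zeros of a nonzero real polynomial is bounded in terms of the number of additions and subtractions needed to compute it, however many multiplications are used. Denote by $\rho(k)$ the best bound for $k$ additions. The Chebyshev polynomial of degree $3^k$ is the $k$th iterate of $x(4x^2-3)$, so $\rho(k)\geq 3^k$. The problem of finding the true growth of $\rho(k)$ dates from that paper. Grigoriev \cite{Grigoriev} and Risler \cite{Risler} deduced the upper bound $C^{k^2}$ from Khovanskii's theory of fewnomials \cite{Khovanskii}, and Rojas \cite{Rojas} studied the analogous problem over $p$-adic fields and number fields. To our knowledge the base $3$ of the lower bound has not been improved, and it has remained open whether $\rho(k)=3^k$. Fewnomial systems with many positive solutions were found by Haas \cite{Haas}, El Hilany \cite{ElHilany} and, recently, Wang and Wang \cite{WW}. These constructions are not subject to the triangular shape that a computation imposes on its system of equations.

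\medskip
\noindent We show that Chebyshev polynomials are not extremal. We construct polynomials with integer coefficients, computed with $k=1,2,3,\dots$ additions, which have at least
\[
3,\quad 9,\quad 29,\quad 89,\quad 289,\quad 889,\quad\dots
\]
real zeros (see Theorem \ref{main}). Thus $\rho(k)>3^k$ for every $k\geq3$, and the quotient $\rho(k)/3^k$ grows at least exponentially. The first three of these values are optimal (see Theorem \ref{three}). We also prove that the bound $3^k$ does hold for generic constants (see Theorem \ref{generic}). We do not decide whether $\rho(k)\leq C^k$ for some constant $C$.

\medskip
\noindent Our tools are trees of orders of magnitude and Rolle's theorem. The trees play the role of the tree model of Kuo and Lu \cite{KL}. They are built by tropical modifications \cite{Mikhalkin}, and the count of zeros lying over a point of the tree is of the kind used in Viro's patchworking \cite{Sturmfels}. Our additional zeros come from an edge where this count does not apply. The idea of gaining real solutions from a non-transversal tropical intersection was used before in \cite{ElHilany}. The repeated differentiation in our last section is in the spirit of the treatment of two trinomials in \cite{LRW}.

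\medskip
\noindent In Section \ref{section-chains} we replace computations by sequences of rational functions, called chains. In Section \ref{section-tree} we attach a tree to a generic chain and obtain the bound $3^k$. In Section \ref{section-ten} we exhibit a rational function, computed with two additions, which crosses the level $1$ ten times on the positive half-line. We iterate it in Section \ref{section-many} to prove the main result, Theorem \ref{main}. This proof does not depend on Section \ref{section-tree}. Finally, in Section \ref{section-three} we show that ten cannot be replaced by eleven, and we compute $\rho(3)$.

\section{Chains}
\label{section-chains}

\noindent We use the usual normal form of a computation, in which only the results of the additions are recorded.

\begin{Definition}\label{complexity}
A polynomial $P\in\bR[x]$ is computed with $k$ additions if there are polynomials $P_0=x,P_1,\dots,P_k$ such that
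\[
P_j=a_j\prod_{i<j}P_i^{\alpha_{ij}}+b_j\prod_{i<j}P_i^{\beta_{ij}}\quad(1\leq j\leq k),
\qquad P=c\prod_{i\leq k}P_i^{\gamma_i},
\]
where the constants are real and the exponents are nonnegative integers. We denote by $\rho(k)$ the maximal number of distinct real zeros of such a polynomial $P\neq0$.
\end{Definition}

\begin{Definition}\label{chain}
Let $\bF$ be a real closed field. A chain of length $k$ over $\bF$ is given by constants $c_1,\dots,c_k\in\bF\setminus\{0\}$ and exponents $m_{ij}\in\bZ$, $0\leq i<j\leq k$, through the formulas
\[
S_0=x,\qquad M_j=c_j\prod_{i<j}S_i^{m_{ij}},\qquad S_j=1-M_j.
\]
Let $Z_j$ be the set of $x\in\bF$ for which the successive values $S_0(x),\dots,S_{j-1}(x)$ are nonzero and $S_j(x)=0$. The elements of $Z_0\cup\dots\cup Z_k$ are the zeros of the chain. The chain is proper if no $S_j$ is the zero rational function.
\end{Definition}

\noindent We have $Z_0=\{0\}$. We write $Z_j^+$ for the set of positive elements of $Z_j$. Replacing $x$ by $-x$ only changes the signs of some of the constants, so it is enough to estimate the sets $Z_j^+$.

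\begin{Lemma}\label{reduction}
If $P\neq0$ is computed with $k$ additions, then there is a proper chain over $\bR$, of length at most $k$, whose zeros include all the real zeros of $P$.
\end{Lemma}

\begin{proof}
Take a computation of $P$ of minimal length. Then $P_j\neq0$ and $a_jb_j\neq0$ for all $j\geq1$, since otherwise $P_j$ could be eliminated. Let $-M_j$ be the quotient of the second term of $P_j$ by the first, and put $S_j=1-M_j$. By induction $P_j$ is the product of $S_j$, a nonzero constant and integer powers of $S_0,\dots,S_{j-1}$. Hence we obtain a proper chain. At a real point which is not a zero of the chain all the $S_j$ are finite and nonzero, so $P$ does not vanish there.
\end{proof}

\begin{Example}\label{standard}
{\rm Put $M_1=c_1x^2$ and $M_{j+1}=C_jM_jS_j^2$, where $c_1>0$ and $C_j\geq14$. This is a chain with $c_{j+1}=C_jc_j$. The function $C_js(1-s)^2$ vanishes at $s=0,1$ and exceeds $2$ at $s=\frac13,2$. Hence it takes each value of $(0,2)$ at three points of $(0,2)\setminus\{1\}$. It follows that $\sharp Z_j^+=3^{j-1}$, and the chain has $1+2(1+3+\dots+3^{k-1})=3^k$ zeros.}
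\end{Example}

\section{The tree of a generic chain}
\label{section-tree}

\noindent Let $\bH$ be the field of Hahn series in $t^{-1}$ with real coefficients and real exponents. It is real closed, and the sign of a series is the sign of its leading coefficient. We denote by $\deg f$ the largest exponent of $t$ in $f$, with $\deg0=-\infty$. A positive element of degree $0$ has the form $f=r(1+\eta)$, where $r\in\bR_{>0}$ and $\deg\eta<0$. The formula $\log f=\log r+\eta-\eta^2/2+\cdots$ defines a homomorphism from the group of these elements to the additive group of $\bH$, and
\begin{equation}\label{log}
\deg\log f=\deg(f-1).
\end{equation}

\noindent In this section we fix the exponents $m_{ij}$, signs $\varepsilon_j=\pm1$ and real numbers $\lambda_1,\dots,\lambda_k$ which are linearly independent over $\bQ$. We consider the chain over $\bH$ with constants $c_j=\varepsilon_jt^{\lambda_j}$. Put
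\[
\mu_j(y)=\sum_{i<j}m_{ij}y_i,\qquad \ell_j(y)=\lambda_j+\mu_j(y).
\]
Let $\Gamma_0=\bR$. We define $\Gamma_j\subset\bR^{j+1}$ as the union of the graph of $\max(0,\ell_j)$ over $\Gamma_{j-1}$ and the half-lines $\{p\}\times(-\infty,0]$, where $p$ runs over the zeros of $\ell_j$ on $\Gamma_{j-1}$.

\medskip
\noindent The degree of $1-M$ equals $\max(0,\deg M)$ if $\deg M\neq0$, and it is at most $0$ otherwise. Therefore, if $x\in Z_{j+1}$, the point $(\deg S_0(x),\dots,\deg S_j(x))$ is a zero of $\ell_{j+1}$ on $\Gamma_j$. We say that $x$ {\em lies over} this point.

\begin{Lemma}\label{tree}
The set $\Gamma_j$ is a tree with finitely many edges, which are segments and half-lines with rational directions. Moreover:
\begin{enumerate}
\item The coordinates of its vertices belong to $\bQ\lambda_1+\dots+\bQ\lambda_j$.
\item At every vertex one can choose a nonzero vector pointing along each outgoing edge, so that the sum of these vectors is zero.
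\item For $j<k$, every zero of $\ell_{j+1}$ on $\Gamma_j$ is interior to an edge on which $\ell_{j+1}$ is not constant.
\end{enumerate}
\end{Lemma}

\begin{proof}
We regard $0$ as a vertex of $\Gamma_0$, so that every edge contains a vertex. By the independence of the $\lambda_i$, the first property shows that $\ell_{j+1}$ does not vanish at a vertex of $\Gamma_j$. Hence it implies the third one.

Assume the lemma for $\Gamma_{j-1}$. Then $\ell_j$ has finitely many zeros $p$ on $\Gamma_{j-1}$, and their coordinates belong to $\bQ\lambda_1+\dots+\bQ\lambda_j$. The vertices of $\Gamma_j$ are the lifts of the old vertices and the points $(p,0)$. Near an old vertex the lifting is an injective affine map, so the second property is preserved. At $(p,0)$ we take the vectors $(d,1)$, $(-d,0)$ and $(0,-1)$, where $d$ is the direction of the edge through $p$, normalized by $\mu_j(d)=1$.
\end{proof}

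\noindent The {\em depth} $\delta(y)$ of a point $y\in\Gamma_j$ is the number of indices $i\geq1$ such that $y_i<0$. We put
\[
n_j=\sum_{p\in\Gamma_{j-1},\ \ell_j(p)=0}2^{\delta(p)}.
\]

\begin{Lemma}\label{ends}
We have $n_j\leq3^{j-1}$ for $1\leq j\leq k$.
\end{Lemma}

\begin{proof}
Call the end of $\Gamma_j$ on which $y_0\to+\infty$ the {\em root}. Lifting to the graph preserves the depth, and the interior of the half-line over $p$ has depth $\delta(p)+1$. Hence the depth does not decrease when we move away from the root. Apart from the root, $\Gamma_j$ has one end of depth $0$, and one end of depth $\delta(p)+1$ for each $i\leq j$ and each zero $p$ of $\ell_i$ on $\Gamma_{i-1}$. The sum of $2^{\delta}$ over these ends is $1+2(n_1+\dots+n_j)$.

Start at a zero of $\ell_{j+1}$ and move away from the root. The function $|\ell_{j+1}|$ increases strictly along the first edge. By the second property of Lemma \ref{tree}, at each vertex we can continue along another edge on which it increases strictly. In this way we reach an end without meeting another zero. Two zeros cannot lead to the same end, because both would lie on the path from the root to that end, and the walk from the first would meet the second. Thus $n_{j+1}\leq1+2(n_1+\dots+n_j)$ for $0\leq j<k$, and the lemma follows by induction.
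\end{proof}

\begin{Lemma}\label{fibre}
At most $2^{\delta(p)}$ elements of $Z_{j+1}^+$ lie over a zero $p$ of $\ell_{j+1}$ on $\Gamma_j$.
\end{Lemma}

\begin{proof}
By Lemma \ref{tree} the point $p$ is not a vertex. A vertex of $\Gamma_{i-1}$ has only one point of $\Gamma_i$ above it, and this point is a vertex. So no truncation $(p_0,\dots,p_i)$ is a vertex of $\Gamma_i$, and each $i\in\{1,\dots,j\}$ is of one of the following types. With each type we associate a linear equation in $e=(e_0,\dots,e_j)$:
\[
\begin{array}{llll}
\mbox{(a)}& \ell_i(p)<0,& p_i=0: & e_i=0,\\
\mbox{(b)}& \ell_i(p)>0,& p_i=\ell_i(p):\quad & e_i=\mu_i(e),\\
\mbox{(c)}& \ell_i(p)=0,& p_i<0: & \mu_i(e)=0.
\end{array}
\]
By induction, the real solutions $(e_0,\dots,e_i)$ of the first $i$ equations form the line parallel to the edge of $\Gamma_i$ through $(p_0,\dots,p_i)$. For type (c) this holds because $\mu_i$ is not zero on the previous line. Consequently these $j$ equations, together with $\mu_{j+1}(e)=0$, have no nonzero real solution.

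There are $\delta(p)$ indices of type (c). Let $x,\tilde x\in Z_{j+1}^+$ lie over $p$, and suppose that $S_i(x)$ and $S_i(\tilde x)$ have the same sign for all these indices. It is enough to show that $x=\tilde x$. Write $S_i,M_i$ for the values at $x$ and $\tilde S_i,\tilde M_i$ for the values at $\tilde x$. For type (a) the element $S_i$ is positive, and for type (b) it has the sign of $-M_i$. By induction all the quotients $\tilde S_i/S_i$ are positive, and they have degree $0$. Put $e_i=\log(\tilde S_i/S_i)$. Then $\mu_i(e)=\log(\tilde M_i/M_i)$, and in particular $\mu_{j+1}(e)=0$. From the identities
\[
\frac{\tilde S_i}{S_i}-1=-\frac{M_i}{S_i}\Bigl(\frac{\tilde M_i}{M_i}-1\Bigr),
\qquad
\frac{\tilde S_iM_i}{S_i\tilde M_i}-1=\frac{1}{S_i}\Bigl(\frac{M_i}{\tilde M_i}-1\Bigr)
\]
and \eqref{log} we get
\[
\deg e_i=\ell_i(p)-p_i+\deg\mu_i(e),\qquad \deg(e_i-\mu_i(e))=-p_i+\deg\mu_i(e).
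\]
Suppose that $e\neq0$ and let $D=\max_i\deg e_i$. According to the type of $i$, the element $e_i$, $e_i-\mu_i(e)$ or $\mu_i(e)$ has degree smaller than $D$. Hence the coefficients of $t^D$ in $e_0,\dots,e_j$ form a nonzero real solution of our equations, which is impossible. So $e_0=0$ and $x=\tilde x$.
\end{proof}

\begin{Theorem}\label{generic}
Fix integers $m_{ij}$, signs $\varepsilon_j$ and real numbers $\lambda_1,\dots,\lambda_k$ linearly independent over $\bQ$. For all sufficiently large $t\in\bR$, the chain over $\bR$ with constants $c_j=\varepsilon_jt^{\lambda_j}$ has at most $3^k$ zeros. This bound is attained.
\end{Theorem}

\begin{proof}
Over $\bH$, Lemmas \ref{ends} and \ref{fibre} give $\sharp Z_j^+\leq3^{j-1}$. The same bound holds for the negative elements of $Z_j$, so there are at most $3^k$ zeros. By the Tarski--Seidenberg theorem \cite{BCR}, the condition of having at most $3^k$ zeros is equivalent, in all real closed fields, to one Boolean combination of sign conditions on integer polynomials in $c_1,\dots,c_k$. For $c_j=\varepsilon_jt^{\lambda_j}$, the sign in $\bH$ of such a polynomial is its sign for all large real $t$. This proves the bound. It is attained by the exponents of Example \ref{standard}, with positive signs and $\lambda_1<\dots<\lambda_k$.
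\end{proof}

\begin{Corollary}\label{density}
Fix the exponents and the signs of the constants of a chain of length $k$ over $\bR$, and choose $(\log|c_1|,\dots,\log|c_k|)$ uniformly in $[-T,T]^k$. The probability that the chain has more than $3^k$ zeros tends to $0$ as $T\to\infty$.
\end{Corollary}

\begin{proof}
Write $|c_j|=e^{T\lambda_j}$ with $\lambda\in[-1,1]^k$. Theorem \ref{generic} applies to almost every $\lambda$, and we conclude by dominated convergence.
\end{proof}

\section{A function with ten crossings}
\label{section-ten}

\noindent For a generic chain the equation $M_3=1$ has at most nine positive solutions. We now obtain a tenth. Put
\begin{equation}\label{gadget}
U(s)=1-s^2,\qquad V(s)=1-4s\,U(s)^2,\qquad g(s)=s\left(\frac{10\,V(s)}{9\,U(s)^{40}}\right)^{100}.
\end{equation}
The polynomials $U$ and $V$ have no common zero, and $g$ is a continuous map from $(0,\infty)$ to $[0,+\infty]$. Since
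\[
V\bigl(\tfrac14\bigr)=\tfrac{31}{256},\qquad V\bigl(\tfrac12\bigr)=-\tfrac18,\qquad V(1)=1,\qquad V\bigl(\tfrac43\bigr)=-\tfrac{541}{243},
\]
the polynomial $V$ has zeros $r_1\in(\frac14,\frac12)$, $r_2\in(\frac12,1)$ and $r_3\in(1,\frac43)$.

\begin{Lemma}\label{ten}
There are ten points of $(0,\infty)$ at which $g-1$ vanishes and changes sign. None of them is a zero of $UV$.
\end{Lemma}

\begin{proof}
We claim that $g-1$ has the following signs:
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|ccccccccccc}
s & \mbox{small} & \frac1{400} & \frac1{20} & \frac14 & r_1 & \frac12 & r_2 & 1 & r_3 & \frac43 & \mbox{large}\\ \hline
g-1 & - & + & - & + & - & + & - & + & - & + & -
\end{array}
\]
Indeed $g(r_i)=0$ and $g(1)=+\infty$, while $g$ tends to $0$ at $0$ and at $\infty$. For the remaining points put $G=|V|/U^{40}$, so that $g=s\,(10G/9)^{100}$.

At $s=\frac1{20}$ Bernoulli's inequality gives $U^2\geq0.995$ and $U^{40}\geq0.9$. Hence $0<V\leq0.801$ and $G\leq0.89$, so $g<1$.

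At each of the other four points we have $G>0.99$:
\begin{itemize}
\item for $s=\frac1{400}$ and $s=\frac43$, because $|V|>0.99$ and $|U|<1$;
\item for $s=\frac12$, because $G=\frac18(\frac43)^{40}\geq\frac18(1+\frac{40}3)$;
\item for $s=\frac14$, because $(\frac{16}{15})^{10}>1+\frac{10}{15}+\frac{45}{225}>1.8$, and so $G>\frac{31}{256}\cdot1.8^4>\frac{310}{256}$.
\end{itemize}
At these four points $g>1.1^{100}/400>2^{12}/400>1$, as $1.1^8>2$. This proves the claim.

The equation $g=1$ has finitely many solutions. So between any two consecutive entries of the table there is a solution where $g-1$ changes sign. At a positive zero of $UV$ the value of $g$ is $0$ or $+\infty$.
\end{proof}

\begin{Remark}
{\rm The choice of \eqref{gadget} has a simple explanation. For small $s$ both $U$ and $V$ are close to $1$, and
\[
\tfrac1{100}\log g(s)=\tfrac1{100}\log s+\log\tfrac{10}9-4s+32s^2+O(s^3).
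\]
The four displayed terms have alternating signs, and the table shows three crossings in $(0,\frac14)$. In the setting of Section \ref{section-tree}, the region where $U$ and $V$ are both close to $1$ corresponds to a single edge of depth $0$, which carries at most one solution.}
\end{Remark}

\noindent Since powers cost no additions, we can stretch the ten crossings.

\begin{Corollary}\label{cover}
There exist a compact interval $J\subset(0,\infty)$ containing $1,r_1,r_2,r_3$, pairwise disjoint compact intervals $J_1,\dots,J_{10}\subset J$ on which $UV$ does not vanish, and an integer $N\geq1$, such that $h(s)=g(s)^N$ satisfies $h(J_i)\supset J$ for every $i$.
\end{Corollary}

\begin{proof}
Choose small disjoint compact intervals $J_i\subset(0,\infty)$ around the points of Lemma \ref{ten}, free of zeros of $UV$, with $g<1$ at one endpoint and $g>1$ at the other. Let $J=[a,b]\subset(0,\infty)$ contain these intervals and $1,r_1,r_2,r_3$. For large $N$ we have $h<a$ at one endpoint of each $J_i$ and $h>b$ at the other. The intermediate value theorem finishes the proof.
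\end{proof}

\section{Polynomials with many real zeros}
\label{section-many}

\noindent We iterate $h$, keeping numerators and denominators separate so that no division is needed. Let $N$ be as in Corollary \ref{cover}. Put $p_0=x^2$, $q_0=1$ and, for $n\geq0$,
\begin{equation}\label{recursion}
\begin{aligned}
u_n&=q_n^2-p_n^2, &\qquad p_{n+1}&=\bigl(10^{100}\,p_n\,q_n^{7499}\,v_n^{100}\bigr)^N,\\
v_n&=q_n^5-4p_nu_n^2, & q_{n+1}&=\bigl(9^{100}\,u_n^{4000}\bigr)^N.
\end{aligned}
\end{equation}
All these polynomials belong to $\bZ[x]$. Both $p_n$ and $q_n$ are constant multiples of monomials in $x,u_0,v_0,\dots,u_{n-1},v_{n-1}$. Hence each of $u_n$ and $v_n$ costs one addition. At a point where $q_n\neq0$, with $s=p_n/q_n$, we have
\begin{equation}\label{homog}
u_n=q_n^2\,U(s),\qquad v_n=q_n^5\,V(s),\qquad \frac{p_{n+1}}{q_{n+1}}=h(s)\ \mbox{ if } u_n\neq0.
\end{equation}

\begin{Theorem}\label{main}
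For every $m\geq0$,
\[
\rho(2m)\geq\frac{8\cdot10^m+1}{9},\qquad \rho(2m+1)\geq\frac{26\cdot10^m+1}{9},
\]
and these bounds are given by polynomials with integer coefficients. In particular $\rho(k)>\frac89\,10^{k/2}$ for all $k$, and $\rho(k)>3^k$ for all $k\geq3$.
\end{Theorem}

\begin{proof}
Put $I=J_1\cup\dots\cup J_{10}$ and $A=\{1,r_1,r_2,r_3\}$. These are disjoint subsets of $J$. Denote by $h^{\circ n}$ the $n$th iterate of $h$. For $r\in A$ and $n\geq0$ let
\[
E_n(r)=\{\,s\in J:\ h^{\circ i}(s)\in I\ \mbox{ for } 0\leq i<n,\quad h^{\circ n}(s)=r\,\}.
\]
By Corollary \ref{cover} every point of $J$ has at least ten preimages in $I$, so $\sharp E_n(r)\geq10^n$. The sets $E_n(r)$ are pairwise disjoint, because $n$ is the first time at which the orbit of $s\in E_n(r)$ meets $A$, and $r$ is the point where it does so.

Let $x$ be a real number with $x^2\in E_n(r)$. By \eqref{recursion}, \eqref{homog} and induction on $i$, at the point $x$ we have $q_i\neq0$ and $p_i/q_i=h^{\circ i}(x^2)$ for $i\leq n$, and $u_iv_i\neq0$ for $i<n$. Since $n$ is arbitrary, none of the polynomials $u_i$, $v_i$ is zero. Moreover $u_n(x)=0$ if $r=1$, and $v_n(x)=0$ otherwise.

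The polynomial
\[
Q_m=x\prod_{n<m}u_nv_n
\]
is nonzero and is computed with $2m$ additions. It vanishes at $0$ and at $\pm\sqrt s$ for every $s\in E_n(r)$ with $n<m$ and $r\in A$. Hence it has at least
\[
1+8\,(1+10+\dots+10^{m-1})=\frac{8\cdot10^m+1}9
\]
real zeros. The polynomial $Q_mu_m$ is computed with $2m+1$ additions, and the set $E_m(1)$ provides at least $2\cdot10^m$ further zeros. This proves both bounds. The last assertions follow from $26>8\sqrt{10}$, $\frac89\,10^{3/2}>27$ and $\sqrt{10}>3$.
\end{proof}

\begin{Corollary}
There is no constant $C$ such that $\rho(k)\leq C\cdot3^k$ for all $k$. For every $n\geq1$ there is a nonzero polynomial with at least $n$ distinct real zeros which is computed with at most $2\log_{10}n+2$ additions.
\end{Corollary}

\begin{Example}\label{ex29}
{\rm Put $u=1-x^4$ and $v=1-4x^2u^2$. The polynomial
\[
x\,u\,v\,\bigl(10^{100}x^2v^{100}-9^{100}u^{4000}\bigr)
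\]
is computed with three additions. By Section \ref{section-ten} its four factors have at least $1$, $2$, $6$ and $20$ real zeros respectively, and these $29$ zeros are distinct.}
\end{Example}

\section{Three additions}
\label{section-three}

\noindent In this section we prove that Example \ref{ex29} is optimal. Two applications of Rolle's theorem give $\sharp Z_3^+\leq11$. The next lemma excludes the case of equality.

\begin{Lemma}\label{five}
Let $M(s)=c\,s^a|1-s|^b$, where $a,c>0$ and $b\geq1$, and put $s_*=a/(a+b)$. Let $R$ be a nonconstant real M\"obius transformation with $R(s_*)=1$. Then the equation $M=R$ has at most five solutions in $(0,\infty)\setminus\{1\}$.
\end{Lemma}

\begin{proof}
The function $M$ increases on $(0,s_*)$, decreases on $(s_*,1)$ and increases on $(1,\infty)$. All solutions belong to
\[
W=\{\,s>0:\ s\neq1,\ 0<R(s)<\infty\,\}.
\]
The set $W$ has at most three components. It has three only if the zero $z$ and the pole $q$ of $R$ both lie in $(0,1)$ or both lie in $(1,\infty)$, and $R$ is negative between them.

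The logarithmic derivative of $M/R$ is a rational function with numerator of degree at most $3$. It is not identically zero, because $M'(s_*)=0\neq R'(s_*)$. So $M/R$ has at most three critical points in $W$.

Suppose that there are at least six solutions. By Rolle's theorem $W$ has three components, $M/R$ has three critical points in $W$, and
\begin{equation}\label{tight}
\mbox{a component with $n\geq0$ critical points contains $n+1$ solutions.}
\end{equation}
Thus $R=K(s-z)/(s-q)$ with $K>0$, and the critical points are given by
\begin{equation}\label{crit}
\frac as+\frac b{s-1}=\frac1{s-z}-\frac1{s-q}.
\end{equation}
The left side is $M'/M$, and it decreases on $(0,1)$. The right side equals $(z-q)/((s-z)(s-q))$, and on $W$ it has the sign of $z-q$. We distinguish four cases.

\smallskip
\noindent{\it Case $1<z<q$.} All critical points lie in $(s_*,1)$. There \eqref{crit} is equivalent to
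\[
a=\frac{bs}{1-s}-\frac s{z-s}+\frac s{q-s}=\sum_{n\geq1}\bigl(b-z^{-n}+q^{-n}\bigr)s^n.
\]
The coefficients are positive because $b\geq1$. So there is at most one critical point, a contradiction.

\smallskip
\noindent{\it Case $z<q<1$.} Again all critical points lie in $(s_*,1)$. On $(q,1)$ the right side of \eqref{crit} increases, so this interval contains at most one of them. Hence $(0,z)$ contains at least two. Therefore $s_*<z$, and by \eqref{tight} there are at least three solutions in $(0,z)$.

On $(0,z)$ the function $R$ decreases and $R<K$, so $K>1$. The component $(q,1)$ contains a solution $\sigma$, and $M(\sigma)=R(\sigma)>K>1$. It follows that $M>1\geq R$ on $[s_*,z)$. On $(0,s_*)$ the function $M-R$ increases. So there is at most one solution in $(0,z)$, a contradiction.

\smallskip
\noindent{\it Case $q<z<1$.} For $s>1$ the left side of \eqref{crit} exceeds $1/(s-1)>1/(s-z)$, so $(1,\infty)$ contains no critical point. On $(0,q)$ the right side increases, so this interval contains at most one. Hence $(z,1)$ contains at least two, and $M'>0$ at these points. Therefore $z<s_*$, and there are at least three solutions in $(z,1)$.

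On $(z,1)$ the function $R$ increases and $R<K$, so $K>1$. The component $(0,q)$ contains a solution $\sigma$, and $M(\sigma)=R(\sigma)>K>1$. It follows that $M>1\geq R$ on $(z,s_*]$. On $(s_*,1)$ the function $M-R$ decreases. So there is at most one solution in $(z,1)$, a contradiction.

\smallskip
\noindent{\it Case $1<q<z$.} On $(0,q)$ the function $R$ increases and $R>K$. Since $R(s_*)=1$, we get $K<1$ and $R>1$ on $(1,q)$. On $(z,\infty)$ we have $R<K<1$. By \eqref{tight} there are solutions $\sigma\in(1,q)$ and $\sigma'\in(z,\infty)$. Then $M(\sigma)>1>M(\sigma')$, although $M$ increases on $(1,\infty)$.
\end{proof}

\begin{Proposition}\label{bounds}
For every proper chain over $\bR$ we have $\sharp Z_1^+\leq1$, $\sharp Z_2^+\leq3$ and $\sharp Z_3^+\leq10$, whenever these sets are defined.
\end{Proposition}

\begin{proof}
If some $M_j$ is constant, then $Z_j$ is empty and $S_j$ is a nonzero constant, which can be absorbed in the later constants to give a shorter chain. So we may assume that no $M_j$ is constant.

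Use $s=|M_1(x)|$ as a coordinate on the positive half-line. Then $S_1=w$, where $w=1-\varepsilon s$ and $\varepsilon=\pm1$. Hence $\sharp Z_1^+\leq1$. The set $\Omega=\{s>0: w\neq0\}$ has at most two components. Write $M=M_2=c\,s^aw^b$, where $a\in\bQ$ and $b\in\bZ$ are not both zero. We have
\[
\frac{M'}M=\frac{L}{sw},\qquad L=a-\varepsilon(a+b)s\not\equiv0.
\]
Thus $M$ has at most one critical point in $\Omega$, and by Rolle's theorem it takes each value at most three times there. In particular $\sharp Z_2^+\leq3$, and the set $\Omega'=\{s\in\Omega: M\neq1\}$ has at most five components.

Write $M_3=c's^{\alpha}w^{\beta}(1-M)^{\gamma}$. If $\gamma=0$, the previous argument gives $\sharp Z_3^+\leq3$. Otherwise put $B=(\alpha w-\varepsilon\beta s)/\gamma$ and $C=L+B$. These are polynomials of degree at most one, and on $\Omega'$
\[
\frac{M_3'}{M_3}=\gamma\,\frac{B-CM}{sw(1-M)}.
\]
Let $\kappa$ be the number of solutions of $CM=B$ in $\Omega$. By Rolle's theorem $\sharp Z_3^+$ is at most $\kappa$ plus the number of components of $\Omega'$. So it suffices to prove that $\kappa\leq6$, and that $\kappa\leq5$ when $\Omega'$ has five components.

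If $B$ and $C$ are linearly dependent, then $B=\theta L$ and $C=(1+\theta)L$ for some $\theta\in\bR$. The equation becomes $L\cdot((1+\theta)M-\theta)=0$, and $\kappa\leq4$.

Otherwise $R=B/C$ is a nonconstant M\"obius transformation. Since $B$ and $C$ have no common zero and $M\neq0$ on $\Omega$, our equation is equivalent to $\Phi=1$, where $\Phi=M/R$. As a function of $x$, $\Phi$ is rational. If it is constant, then it differs from $1$, because $M_3$ is not constant, and $\kappa=0$. If it is not constant, then $\Phi'/\Phi$ is a nonzero rational function of $s$ with numerator of degree at most $3$. The zeros of $w$, $B$ and $C$ cut $(0,\infty)$ into at most four intervals. When there are four, $\Phi$ changes sign at the zero of $B$. So $\Phi$ is positive on at most three of them, and Rolle's theorem gives $\kappa\leq6$.

Finally suppose, still with $B$ and $C$ independent, that $\Omega'$ has five components. Then $\varepsilon=1$, and $M=1$ has two solutions in one component of $\Omega$ and one solution in the other. Hence $M$ is positive on both components and has a critical point $s_*\in\Omega$. This forces $c>0$ and $b$ to be a nonzero even integer, so $M=c\,s^a|1-s|^b$. Since $L(s_*)=0$, we have $R(s_*)=1$. The substitutions $s\mapsto1/s$ and $(M,R)\mapsto(1/M,1/R)$ preserve these properties and the number of solutions of $M=R$. Using them we may assume that $s_*<1$ and $b\geq2$. Then $s_*=a/(a+b)\in(0,1)$ implies $a>0$, and Lemma \ref{five} gives $\kappa\leq5$.
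\end{proof}

\begin{Theorem}\label{three}
We have $\rho(1)=3$, $\rho(2)=9$ and $\rho(3)=29$. The equality $\rho(k)=3^k$ holds if and only if $k\leq2$.
\end{Theorem}

\begin{proof}
By Lemma \ref{reduction} and Proposition \ref{bounds}, applied to both half-lines, the three numbers are at most $1+2\cdot1$, $1+2(1+3)$ and $1+2(1+3+10)$. Clearly $\rho(0)=1$. The rest follows from Theorem \ref{main}.
\end{proof}

\end{document}
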